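\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\diff{{{\rm Diff}^+(S^1)}}
\def\HH{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Intertwining positive energy representations of
${\rm Diff}^+(S^1)$ on the stabilizer of a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U^c_h$ be the irreducible positive energy representation of $\diff$
with central charge $c$ and lowest energy $h$. Does its restriction to the
stabilizer $G_1$ of a point remember $h$? Weiner showed that it need not:
for $c>2$, the values $\frac{c}{32}$ and $\frac{c}{32}+\frac12$ give
equivalent restrictions.

We give a short proof of this theorem by writing down intertwiners in terms
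of the modes of a single vertex operator. The proof shows at the same time
that for $c>2$ the restrictions $U^c_h|_{G_1}$ with $h>0$ are {\it all}
equivalent.
\end{abstract}

\section{Introduction}

A chiral conformal field theory may be considered either on the circle or on
the lightline, which is the circle with one point removed. Passing to the
lightline reduces the symmetry group from $\diff$ to the stabilizer of the
removed point. The sectors of the Virasoro net are given by the positive
energy representations $U^c_h$. So, writing $G_n$ for the subgroup fixing
each of $n$ given points, one is led to ask for which $h\neq\tilde h$ we have
$U^c_h|_{G_1}\simeq U^c_{\tilde h}|_{G_1}$.

Weiner \cite{W08} proved that this never happens for $c\leq 1$. His main
theorem is that it does happen for $c>2$, $h=\frac{c}{32}$ and
$\tilde h=\frac{c}{32}+\frac12$. He also suggested that these values might
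be an accident of his method. We shall prove that
$$
U^c_h|_{G_1}\simeq U^c_{\tilde h}|_{G_1}
\qquad\text{for all } c>2 \text{ and all } h,\tilde h>0
$$
(Theorem \ref{main}), which contains his theorem.

The only earlier proof that we know of is the original one. It adapts a
singular stress-energy tensor of Buchholz and Schulz-Mirbach \cite{BSM} to
obtain a new representation of the Lie algebra of $G_1$, whose commutation
relations require a long calculation. This is composed with a covering
endomorphism \cite{LX}. Two non-orthogonal submodules of the result are then
identified and integrated by means of analytic vectors. The Lie algebra of
$G_1$ was studied further by Tanimoto \cite{Ta}. Later Weiner \cite{W17}
showed that all $U^c_h$ with the same $c$ are equivalent on the
diffeomorphisms supported in any fixed proper interval. That result holds for
$c\leq 1$ too, and does not decide the question for $G_1$.

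Our proof needs no new representation. The Lie algebra of $G_1$ is
represented by the differences $L_0-L_n$, so we look for an operator $Q$ for
which $[L_n,Q]$ does not depend on $n$. The modes of a vertex operator of
conformal weight one satisfy $[L_n,E_m]=(m+\delta)E_{m-n}$, where $\delta$ is
the difference of the two lowest energies. Hence
$$
Q=\sum_{m\in\ZZ}\frac{E_m}{m+\delta}
$$
will do, provided that the series converges on finite energy vectors.
Convergence is read off from the binomial series, and it can be arranged as
soon as we have two currents and a nonzero background charge; that is, for
$c>2$. A form of Schur's lemma then produces a unitary operator, without any
further estimate.

The operator $Q$ is a {\it screening charge} of the Coulomb gas formalism
\cite{DF,TK}, taken along a contour that ends at the fixed point. The
invariance of such a charge under the stabilizer of that point is known; see
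Teschner \cite[Sect.~2]{Te}. He works, in part formally, with one current and
mainly at $c>25$, and uses complex powers of the charge to change the lowest
energy. Two further ideas are borrowed from Weiner:

- Lemma \ref{schur} is a version of the irreducibility argument of
\cite[Sect.~3]{W08};

- a unitary module is realized inside a non-unitary Fock module, as in
\cite[Sect.~3]{W17}.

\noindent What we add is the choice of a complex charge vector for which $Q$
converges while both lowest energies stay real, and the observation that this
suffices. No result of \cite{W08} is assumed.

\section{Preliminaries}

Scalar products are linear in the second variable. A representation of the
Virasoro algebra with {\bf central charge} $c$ is a family of operators $L_n$
$(n\in\ZZ)$ such that
$$
[L_n,L_m]=(n-m)L_{n+m}+\frac{c}{12}(n^3-n)\delta_{n,-m}.
$$
It is {\bf unitary} if $L_n^+=L_{-n}$, where ``$^+$'' is the formal adjoint
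with respect to a positive definite scalar product. A nonzero vector $\Psi$
is a {\bf lowest energy vector} of energy $h$ if $L_0\Psi=h\Psi$ and
$L_n\Psi=0$ for $n>0$.

Throughout the paper $c>2$ is fixed. For $h\geq 0$, let $V_h$ be the unitary
representation generated by a normalized lowest energy vector $\Psi_h$ of
energy $h$, and let $\HH_h$ be its completion. We use three standard facts.

\begin{itemize}
\item[(A)] For $c>1$ and $h>0$ the Verma module is irreducible
\cite[Prop.~8.2]{KR}. Thus a lowest energy vector of energy $h>0$ in any
representation with central charge $c$ generates a copy of $V_h$. The copy is
isometric if the representation is unitary and the vector is normalized.

\item[(B)] For $f\in C^\infty(S^1,\CC)$ with Fourier coefficients $\hat f_n$,
the sum $\sum_n\hat f_nL_n$ converges on $V_h$ and is closable. Its closure
$T_h(f)$ satisfies $T_h(f)^*=T_h(\overline f)$; see \cite[Sect.~4]{CW}.

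\item[(C)] $U^c_h$ is a strongly continuous projective unitary representation
of $\diff$ on $\HH_h$, and $U^c_h({\rm Exp}(f))=e^{iT_h(f)}$ for real $f$
\cite{GW}. Here ${\rm Exp}(f)$ is the time-one flow of the vector field
$f\frac{d}{d\vartheta}$.
\end{itemize}

We also need the usual free field formulas. Let $a\cdot a'=\sum_j a_ja'_j$ be
the {\it bilinear} product on $\CC^d$. The {\bf Fock space} $F$ of $d$
currents is the scalar product space generated from a unit vector $\Omega$ by
operators $J_n(a)=\sum_j a_jJ_n^j$ $(n\neq 0,\ a\in\CC^d)$ with
$$
[J_n(a),J_m(a')]=n\,(a\cdot a')\,\delta_{n,-m},\qquad
J_n(a)^+=J_{-n}(\overline a),
$$
and $J_n(a)\Omega=0$ for $n>0$. It is the orthogonal algebraic sum of its
homogeneous subspaces, where $\Omega$ has degree $0$ and $J_{-n}(a)$ raises
the degree by $n$.

Fix $b\in\RR^d$ such that $c=d+12\,b\cdot b$. For $p\in\CC^d$ set
$J_0(a)=a\cdot p$ and
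$$
L^p_n=\frac12\sum_{j=1}^d\sum_{k\in\ZZ}:\!J^j_kJ^j_{n-k}\!:
\;+\;in\,J_n(b)\;+\;\frac{b\cdot b}{2}\,\delta_{n,0}.
$$
This is a representation of the Virasoro algebra on $F$ with central charge
$c$ \cite[Sect.~3.4]{KR}. It is unitary if $p$ is real. For every $p$, the
vector $\Omega$ is a lowest energy vector of energy
$$
h_p=\tfrac12\,(p\cdot p+b\cdot b).
$$

For $p,q\in\CC^d$ and $\gamma=p-q$, the {\bf vertex operator} of charge
$\gamma$ is the formal series
$E(z)=\sum_{m\in\ZZ}E_mz^m=e^{A(z)}e^{B(z)}$, where
$$
A(z)=\sum_{k>0}\frac{z^k}{k}J_{-k}(\gamma),\qquad
B(z)=-\sum_{k>0}\frac{z^{-k}}{k}J_k(\gamma).
$$
Each $E_m$ is an operator on $F$ raising the degree by $m$, and
$E_0\Omega=\Omega$. We have the covariance relation
\begin{equation}\label{cov}
L^p_nE(z)-E(z)L^q_n=z^n\Big(z\frac{d}{dz}+\delta+n\Delta\Big)E(z),
\end{equation}
where
$$
\delta=h_p-h_q,\qquad \Delta=\tfrac12\,\gamma\cdot\gamma+i\,b\cdot\gamma .
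$$
In other words, $z^{\delta-\Delta}E(z)$ is a primary field of weight
$\Delta$. See \cite[\S 3]{TK} or \cite[Sect.~5.2]{Ky} for $d=1$; the general
case is the tensor product of $d$ such formulas. In our normalization, the
quadratic part of $L_n$ contributes
$z^n\big(z\frac{d}{dz}+\gamma\cdot q+\frac{n+1}{2}\gamma\cdot\gamma\big)E(z)$
to (\ref{cov}), and the linear part contributes $in(b\cdot\gamma)z^nE(z)$.

\section{The passage from the Lie algebra to the group}

Let the point fixed by $G_1$ be $1\in S^1$. We write $h\sim\tilde h$ if there
is a unitary operator $W:\HH_{\tilde h}\to\HH_h$ such that
\begin{equation}\label{sim}
WT_{\tilde h}(f)W^*=T_h(f)\qquad
\text{for all } f\in C^\infty(S^1,\RR)\text{ with } f(1)=0 .
\end{equation}
This is an equivalence relation, and it is the one we need.

\begin{lemma}\label{dense}
The exponentials of the real vector fields vanishing at the $n$ given points
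generate a dense subgroup of $G_n$. In particular, $h\sim\tilde h$ implies
$U^c_h|_{G_1}\simeq U^c_{\tilde h}|_{G_1}$.
\end{lemma}

\begin{proof}
Lift $g\in G_n$ to a diffeomorphism of $\RR$ fixing the preimages of the
given points. Then $g_t=(1-t)\,{\rm id}+tg$ $(0\leq t\leq 1)$ defines a path
in $G_n$. It is the flow of the time-dependent vector field
$f_t=\dot g_t\circ g_t^{-1}$, which vanishes at those points. As
$k\to\infty$, the fields $f_{\lfloor kt\rfloor/k}$ tend to $f_t$ uniformly,
together with all derivatives in the angle. By the continuous dependence of a
flow on its vector field, their time-one maps
${\rm Exp}(\frac1kf_{(k-1)/k})\circ\dots\circ{\rm Exp}(\frac1kf_0)$ tend to
$g$ in the $C^\infty$ topology. The last claim now follows from (C).
\end{proof}

Set $K_n=L_0-L_n$. Note that $K_n\Psi_h=h\Psi_h$ for $n>0$.

\begin{lemma}\label{schur}
Let $\sigma$ be a sesquilinear form on $V_h$ such that
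$\sigma(K_{-n}\eta,\xi)=\sigma(\eta,K_n\xi)$ for all $n\in\ZZ$ and
$\eta,\xi\in V_h$. Then $\sigma$ is a multiple of the scalar product.
\end{lemma}

\begin{proof}
If $L_0\xi=\lambda\xi$, then $L_{-n}\xi=\lambda\xi-K_{-n}\xi$. So, by
induction, the vectors $K_{-n_1}\cdots K_{-n_j}\Psi_h$ with $j\geq0$ and
$n_1,\dots,n_j>0$ span $V_h$. Subtracting a multiple of the scalar product,
we may assume that $\sigma(\Psi_h,\Psi_h)=0$. Since
$\sigma(K_{-n}\eta,\Psi_h)=h\,\sigma(\eta,\Psi_h)$ for $n>0$, we get
$\sigma(\,\cdot\,,\Psi_h)=0$. Since
$\sigma(\eta,K_{-n}\xi)=\sigma(K_n\eta,\xi)$, we then get $\sigma=0$.
\end{proof}

In the next statement $W$ is not assumed to be bounded. What matters is that
its values lie in the Hilbert space.

\begin{proposition}\label{criterion}
Suppose that there is a nonzero linear map $W:V_{\tilde h}\to\HH_h$ with
\begin{equation}\label{weak}
\langle K_{-n}\eta,W\xi\rangle=\langle\eta,WK_n\xi\rangle
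\qquad(n\in\ZZ,\ \eta\in V_h,\ \xi\in V_{\tilde h}).
\end{equation}
Then $h\sim\tilde h$.
\end{proposition}

\begin{proof}
By (B), applied to $f(z)=1-z^{-n}$, we have $K_{-n}^*=\overline{K_n}$. Thus
(\ref{weak}) says that $W\xi$ is in the domain of $\overline{K_n}$ and that
$\overline{K_n}W\xi=WK_n\xi$. As $\overline{K_n}$ and $\overline{K_{-n}}$ are
adjoint to each other, Lemma \ref{schur} applies to the form
$\langle W\,\cdot\,,W\,\cdot\,\rangle$ on $V_{\tilde h}$. So, after
rescaling, $W$ extends to an isometry $\HH_{\tilde h}\to\HH_h$. The complex
conjugate of (\ref{weak}) is the same condition for $W^*$, with $h$ and
$\tilde h$ exchanged. Hence $W^*$ is also a nonzero multiple of an isometry,
and $W$ is unitary.

Let $f$ be real and smooth with $f(1)=0$. Then $\sum_n\hat f_n=0$, so
$T(f)=-\sum_n\hat f_nK_n$ on $V_h$ and on $V_{\tilde h}$. Now (\ref{weak})
gives
$\langle T_h(f)\eta,W\xi\rangle=\langle\eta,WT_{\tilde h}(f)\xi\rangle$.
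Since $V_h$ and $V_{\tilde h}$ are cores, it follows that
$WT_{\tilde h}(f)W^*\subset T_h(f)^*=T_h(f)$. Both sides are self-adjoint, so
they are equal.
\end{proof}

\section{Constructing an intertwiner}

The weight $\Delta$ of the vertex operator involves the bilinear square
$\gamma\cdot\gamma$. The size of its modes is governed instead by the
hermitian square
$$
\kappa=\overline\gamma\cdot\gamma .
$$

\begin{lemma}\label{growth}
If $\gamma\neq0$ and $\xi\in F$ is homogeneous, then
$\|E_m\xi\|^2=O(m^{\kappa-1})$ as $m\to+\infty$.
\end{lemma}

\begin{proof}
Treat $z$ as a real formal variable. The commutator
$[A(z)^+,A(z)]=\kappa\sum_{k>0}z^{2k}/k$ is a scalar, so
$e^{A^+}e^{A}=(1-z^2)^{-\kappa}e^{A}e^{A^+}$. The vectors $E_m\xi$ are
pairwise orthogonal, and hence
$$
\sum_m\|E_m\xi\|^2z^{2m}
=\langle e^Ae^B\xi,\,e^Ae^B\xi\rangle
=(1-z^2)^{-\kappa}\,\langle e^{A^+}e^B\xi,\,e^{A^+}e^B\xi\rangle .
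$$
The last factor is a Laurent polynomial in $z$, because $A^+$ and $B$ contain
annihilation operators only. The coefficient of $z^{2m}$ in
$(1-z^2)^{-\kappa}$ is $\binom{m+\kappa-1}{m}=O(m^{\kappa-1})$.
\end{proof}

\begin{proposition}\label{screening}
Let $p\in\RR^d$ and $q\in\CC^d$ be such that $h_p$ and $h_q$ are real and
positive, and $\delta=h_p-h_q\notin\ZZ$. If the charge $\gamma=p-q$ has
$\Delta=1$ and $\kappa<2$, then $h_p\sim h_q$.
\end{proposition}

\begin{proof}
For $\xi\in F$ set
$$
Q\xi=\sum_{m\in\ZZ}\frac{E_m\xi}{m+\delta}.
$$
If $\xi$ is homogeneous, the terms are pairwise orthogonal and vanish for
large negative $m$. By Lemma \ref{growth} their squared norms are
$O(m^{\kappa-3})$. As $\kappa<2$, the series converges in the completion
$\overline F$.

Since $\Delta=1$, the coefficient of $z^m$ in (\ref{cov}) reads
$$
L^p_nE_m-E_mL^q_n=(m+\delta)E_{m-n}.
$$
The representation $L^p$ is unitary, so for $\eta,\xi\in F$ we obtain
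$$
\langle L^p_{-n}\eta,Q\xi\rangle-\langle\eta,QL^q_n\xi\rangle
=\sum_{m\in\ZZ}\langle\eta,E_{m-n}\xi\rangle .
$$
The right-hand side is a finite sum that does not depend on $n$. Subtracting
this equation from the one for $n=0$ gives
\begin{equation}\label{Qweak}
\langle K^p_{-n}\eta,Q\xi\rangle=\langle\eta,QK^q_n\xi\rangle .
\end{equation}

By (A), we may identify $V_{h_p}$ and $V_{h_q}$ with the subspaces of $F$
generated from $\Omega$ by $L^p$ and by $L^q$, respectively. The first
identification is isometric, so that $\HH_{h_p}\subset\overline F$; the
second is only needed algebraically. Let $P$ be the orthogonal projection
onto $\HH_{h_p}$. By (\ref{Qweak}), the map $W=PQ|_{V_{h_q}}$ satisfies
(\ref{weak}). It is nonzero because
$\langle\Omega,W\Omega\rangle=1/\delta$. Thus Prop.~\ref{criterion} applies.
\end{proof}

\section{Equivalence for all positive lowest energies}

It remains to choose the parameters.

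\begin{theorem}\label{main}
Let $c>2$ and $h,\tilde h>0$. Then $h\sim\tilde h$, and so
$U^c_h|_{G_1}$ and $U^c_{\tilde h}|_{G_1}$ are unitarily equivalent. In
particular, this holds for $h=\frac{c}{32}$ and
$\tilde h=\frac{c}{32}+\frac12$.
\end{theorem}

\begin{proof}
Let $d\geq2$ be the largest integer smaller than $c$. Write
$c=d+12\beta^2$ with $0<\beta<1$, and take $b=(\beta,0,\dots,0)$. Given
$h>0$, let $t$ run over the nonempty open interval
$I_h=\{t\in(0,\beta):\,t^2>\beta^2-2h\}$, and put
$$
s=\sqrt{2h-\beta^2+t^2},\qquad u=\sqrt{2-2\beta t+t^2},\qquad
r=r_h(t)=s-u .
$$
Take
$$
q=(it,\,s,\,0,\dots,0),\qquad p=(0,\,r,\,0,\dots,0),
$$
so that $\gamma=(-it,-u,0,\dots,0)$. Then $h_q=h$,
$h_p=\frac12(\beta^2+r^2)>0$, and
$$
\Delta=\tfrac12(u^2-t^2)+\beta t=1,\qquad
\kappa=u^2+t^2=2-2t(\beta-t)<2 .
$$
On $I_h$ the function $s$ is strictly increasing and $u$ is strictly
decreasing, so $R_h=r_h(I_h)$ is a nonempty open interval. The condition
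$h_p-h\notin\ZZ$ excludes only countably many values of $r$. By
Prop.~\ref{screening},
$$
h\sim\tfrac12(\beta^2+r^2)\qquad
\text{for all but countably many } r\in R_h .
$$

Now fix $t\in I_h$. If $\tilde h$ is close enough to $h$, then by continuity
$t\in I_{\tilde h}$ and $r_{\tilde h}(t)\in R_h$. So $R_h\cap R_{\tilde h}$
is a nonempty open interval, and for a suitable $r$ in it we have
$h\sim\frac12(\beta^2+r^2)\sim\tilde h$. Thus every equivalence class in
$(0,\infty)$ is open, and by connectedness there is only one. Lemma
\ref{dense} completes the proof.
\end{proof}

The two consequences drawn in \cite{W08} from the special pair now hold for
all positive lowest energies.

\begin{corollary}
Let $c>2$.
\begin{itemize}
\item[(i)] $U^c_h|_{G_n}$ is reducible for every $h>0$ and $n\geq2$.
\item[(ii)] The sectors of the Virasoro net with $h>0$, which are pairwise
inequivalent on the circle, all become equivalent on the lightline.
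\end{itemize}
\end{corollary}

\begin{proof}
Let $h\neq\tilde h$ be positive and let $W$ be as in (\ref{sim}).

(i) Up to conjugacy, $G_n$ is contained in the stabilizer $G_2$ of $1$ and
$-1$. The unitary $W'=e^{i\pi L_0}We^{-i\pi L_0}$ intertwines the operators
$T(f)$ with $f(-1)=0$. By Lemma \ref{dense}, $W'W^*$ therefore commutes with
$U^c_h(G_2)$. If it were a scalar, $W$ would intertwine both
$T(1-\cos\vartheta)$ and $T(1+\cos\vartheta)$, and hence $\overline{L_0}$.
This is impossible, as $h\neq\tilde h$.

(ii) By \cite{W17}, the sector with lowest energy $h$ is given on each local
algebra by $e^{iT_0(f)}\mapsto e^{iT_h(f)}$. So the single unitary $W$
intertwines the two sectors on all intervals not containing the point $1$.
\end{proof}

\noindent{\it Remark.} The value $h=0$ cannot be included in Theorem
\ref{main}. The translations of the lightline belong to $G_1$ and fix
$\Psi_0$, whereas they have no eigenvector in a M\"obius representation of
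positive lowest weight. The range $1<c\leq2$, left open in \cite{W08}, is not
settled here either. In that range a nonzero $b$ leaves room for one current
only, and then $\Delta=1$ forces $\kappa=2$.

\end{document}
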